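\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\caap}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Contact sets and singular values of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact decay of the singular values of a composition operator on a weighted Dirichlet space that forces the contact set of its symbol to have capacity zero. We do the same for regular Hausdorff measures. This gives the optimal size of the contact set in every Schatten class.
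\end{abstract}

\maketitle

\section{Introduction}

We relate the singular values of a composition operator to the size of the set where its symbol touches the unit circle. Write $\DD$ for the unit disc, $\TT$ for its boundary and $dA$ for area divided by $\pi$. Throughout, $0\le\alpha<1$ and $dA_\alpha=(1+\alpha)(1-|z|^2)^\alpha dA$. The weighted Dirichlet space $\cD_\alpha$ is the space of holomorphic functions on $\DD$ with finite norm
$$
\|f\|_\alpha^2=|f(0)|^2+\int_\DD|f'|^2dA_\alpha\asymp\sum_{n\ge0}(1+n)^{1-\alpha}|\widehat f(n)|^2 .
$$
A symbol is a non-constant holomorphic map $\varphi:\DD\to\DD$. Its contact set $E_\varphi$ is the Borel set of points of $\TT$ at which $\varphi$ has a radial limit of modulus one. When $C_\varphi f=f\circ\varphi$ is compact on $\cD_\alpha$, its singular values are denoted by $s_1\ge s_2\ge\cdots$. Thus $C_\varphi$ lies in the Schatten class $\cS_p(\cD_\alpha)$ when $(s_n)\in\ell^p$.

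Gallardo-Guti\'errez and Gonz\'alez proved that $\caap_\alpha(E_\varphi)=0$ if $C_\varphi$ is Hilbert--Schmidt on $\cD_\alpha$, and that compactness is not enough \cite{GG,GG2,GG1}. For $\alpha>0$, Benazzouz, El-Fallah, Kellay and Mahzouli \cite[Theorem 4.1]{BEKM} reached the same conclusion for $C_\varphi\in\cS_p(\cD_\alpha)$ with $p\le2/(1-\alpha)$. For larger $p$ they showed that $\caap_{p\alpha/(2+p\alpha)}(E_\varphi)=0$ when $\varphi$ is univalent \cite[Corollary 4.4]{BEKM}. These are the strongest results of this kind that we know of.

Section 2 contains two estimates for singular values. In section 3 we prove that
\begin{equation}\label{test}
\sum_{n\ge1}\frac1{n^{2-\alpha}s_n^2}=\infty\quad\Longrightarrow\quad\caap_\alpha(E_\varphi)=0,
\end{equation}
with analogues for the higher Riesz capacities and for Hausdorff measures. In section 4 we construct symbols which show that these results are optimal. In particular, no weaker decay condition can replace the one in \eqref{test}.

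Section 5 deals with Schatten classes. For $p\le2/(1-\alpha)$, the compact contact sets are exactly those of $\alpha$-capacity zero. For $p>2/(1-\alpha)$, the capacity can be positive, and a series test decides which regular Hausdorff measures must vanish on $E_\varphi$. The largest possible Hausdorff dimension is then $p\alpha/(2+p\alpha)$, with no univalence assumption. We do not describe the individual contact sets in this second range, but we show that they are not the null sets of any rotation-invariant capacity or measure.

We use $X\lesssim Y$ for an inequality $X\le CY$ whose constant does not depend on the running variables, and $X\asymp Y$ for the two-sided version. The disc algebra is $A(\DD)$.

\section{Singular values and the counting function}

\subsection{A lower estimate}
For $0\le\beta<1$ put $N_{\varphi,\beta}(w)=\sum_{\varphi(z)=w}(1-|z|^2)^\beta$, counting multiplicities. For measurable $g\ge0$, a change of variables gives
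\begin{equation}\label{cv}
\int_\DD (g\circ\varphi)\,|\varphi'|^2(1-|z|^2)^\beta dA=\int_\DD g\,N_{\varphi,\beta}\,dA .
\end{equation}
Let $d$ be the hyperbolic distance, with length element $2|dz|/(1-|z|^2)$, and let $B(a,R)$ be the open hyperbolic discs. Fix a maximal set $\cZ\subset\DD$ which contains $0$ and whose points are at mutual distance at least $1$. The discs $B(a,1)$, $a\in\cZ$, cover $\DD$. A disc of radius $R$ contains at most $D(R)$ points of $\cZ$, with $D(R)$ independent of the centre. Moreover $\#\{a\in\cZ:1-|a|\ge1/n\}\lesssim n$. Set
$$
x(a)=\frac1{(1-|a|)^{2+\alpha}}\int_{B(a,3)}N_{\varphi,\alpha}\,dA,\qquad a\in\cZ .
$$
The next lemma rests on Luecking's device of passing to a sparse subfamily \cite{L}. See \cite{EI} for related eigenvalue estimates.

\begin{lem}\label{lower}
There is $C=C(\alpha)$ such that, if $C_\varphi$ is compact on $\cD_\alpha$, then
$$\#\{a\in\cZ: x(a)>Cs_n^2\}\le Cn,\qquad n\ge1.$$
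\end{lem}

\begin{proof}
Let $\omega(a,w)=(1-|a|^2)(1-|w|^2)|1-\bar aw|^{-2}=\cosh^{-2}(d(a,w)/2)$. By the usual integral estimate for the Bergman kernel \cite{Z},
$$
\sum_{b\in\cZ}\omega(a,b)^{3/4}(1-|b|)^{1/2}\lesssim(1-|a|)^{3/4}\int_\DD\frac{(1-|w|)^{-3/4}}{|1-\bar aw|^{3/2}}\,dA(w)\lesssim(1-|a|)^{1/2}.
$$
So the matrix $(\omega(a,b)^{3/4})$ is bounded on $\ell^2(\cZ)$, by Schur's test.

Let $Y\subset\cZ$ consist of $n$ points at mutual distance at least $R\ge6$, with $x(a)\ge\lambda$ on $Y$. For $c\in\ell^2(Y)$ define $f$ by $f(0)=0$ and
$$
f'(w)=\sum_{a\in Y}c_a\frac{(1-|a|^2)^{1+\alpha/2}}{(1-\bar aw)^{2+\alpha}} .
$$
Then $\|f\|_\alpha^2\le\sum_{a,b}\omega(a,b)|c_a||c_b|\lesssim\|c\|^2$. The numbers $e_a=\sum_{b\in Y\setminus\{a\}}\omega(a,b)|c_b|$ satisfy $\|e\|\lesssim e^{-R/4}\|c\|$. There are constants $C_1,C_2>0$, independent of $R$, such that
$$
(1-|w|^2)^{1+\alpha/2}|f'(w)|\ge C_1|c_a|-C_2e_a,\qquad w\in B(a,3),\ a\in Y.
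$$
These discs are disjoint, so \eqref{cv} gives $\|f\circ\varphi\|_\alpha\gtrsim\sqrt\lambda\,(C_1\|c\|-C_2\|e\|)$. Fix $R=R(\alpha)$ large enough. Then $\|f\circ\varphi\|_\alpha\gtrsim\sqrt\lambda\,\|f\|_\alpha$ on a space of dimension $n$, and hence $s_n^2\gtrsim\lambda$. Any $D(R)n$ points of $\cZ$ include $n$ points at mutual distance at least $R$, and the lemma follows.
\end{proof}

\subsection{An upper estimate}
Call an increasing function $H:[1,\infty)\to[1,\infty)$ \emph{admissible} if there are exponents $\alpha<q_1\le q_2<\infty$ such that
\begin{equation}\label{adm}
y^{q_1}\lesssim H(xy)/H(x)\lesssim y^{q_2},\qquad x,y\ge1 .
\end{equation}
Let $\HH$ be the upper half-plane, and let $\kappa(z)=i(1-z)/(1+z)$, which maps $\DD$ onto $\HH$. Given an integer $M\ge2$, put
$$
t_n=M^{-n},\qquad\theta_{n,j}=\tfrac15\big((j+\tfrac12)t_n-\tfrac12\big),\qquad n\ge0,\quad 0\le j<M^n .
$$
The \emph{children} of $(n,j)$ are the pairs $(n+1,k)$ with $Mj\le k<M(j+1)$. For such a pair, $|\theta_{n+1,k}-\theta_{n,j}|<t_n/10$.

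\begin{lem}\label{upper}
Let $H$ be admissible and let $\Phi$ be holomorphic on $\HH$. Suppose that $\HH$ is covered by Borel sets $V_{n,j}$ such that, uniformly in $n$ and $j$,
\begin{enumerate}
\item[(a)] $\Im\Phi\gtrsim t_n$ and $|\Phi-\theta_{n,j}|\lesssim t_n$ on $V_{n,j}$,
\item[(b)] $\displaystyle\int_{V_{n,j}}|\Phi'(z)|^2(\Im z)^\alpha dA(z)\lesssim t_n^2/H(M^n)$.
\end{enumerate}
Then $\varphi=\exp(i\,\Phi\circ\kappa)$ induces a compact operator on $\cD_\alpha$, and $s_n^2\lesssim n^\alpha/H(n)$.
\end{lem}

\begin{proof}
Let $f\in\cD_\alpha$ and $g(w)=f'(e^{iw})$. By (a) and the mean value inequality, the supremum of $|g\circ\Phi|^2$ on $V_{n,j}$ is at most a constant times the average of $|g|^2$ over a rectangle
$$\{|\Re w-\theta_{n,j}|\le Ct_n,\ ct_n\le\Im w\le Ct_n\}.$$
For fixed $n$ these rectangles have bounded overlap. Parseval's identity therefore gives
$$
\sum_j\sup_{V_{n,j}}|g\circ\Phi|^2\lesssim t_n^{-1}\sum_{m\ge1}m^2|\widehat f(m)|^2e^{-cmt_n}.
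$$
Since $1-|z|^2\le4\Im\kappa(z)$, it follows from (b) that
$$
\int_\DD|(f\circ\varphi)'|^2dA_\alpha\lesssim\sum_{m\ge1}m^2|\widehat f(m)|^2\sum_{n\ge0}\frac{t_ne^{-cmt_n}}{H(1/t_n)}\lesssim\sum_{m\ge1}\frac{m}{H(m)}|\widehat f(m)|^2 .
$$
The last step uses $H(m)/H(1/t_n)\lesssim1+(mt_n)^{q_2}$. As $H$ grows at most polynomially, $|f(\varphi(0))|^2$ is bounded by a constant times $|f(0)|^2$ plus the same sum. Hence $C_\varphi$ is bounded. On the subspace where $\widehat f(m)=0$ for $m<n$, its squared norm is $\lesssim\sup_{m\ge n}m^\alpha/H(m)\lesssim n^\alpha/H(n)$. This tends to $0$ and gives the estimate.
\end{proof}

\section{Singular values and size of the contact set}

Put $k_\beta(t)=t^{-\beta}$ for $0<\beta<1$, and $k_0(t)=\log(4/t)$. The $\beta$-energy of a positive measure $\sigma$ on $\TT$ is
$$
I_\beta(\sigma)=\iint k_\beta(|\zeta-\xi|)\,d\sigma(\zeta)d\sigma(\xi)\asymp\sum_{n\ge0}\frac{|\widehat\sigma(n)|^2}{(1+n)^{1-\beta}} .
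$$
The capacity $\caap_\beta(E)$ of a Borel set is the supremum of $1/I_\beta(\sigma)$ over the probability measures with compact support in $E$. It has the same null sets as the capacity used in \cite{BEKM}.

A \emph{gauge} is an increasing homeomorphism $h$ of $[0,1]$. We attach to it the Hausdorff measure $\Lambda_h$ and the function
$$
H(x)=k_\alpha\big(h^{-1}(1/x)\big),\qquad x\ge1,
$$
and we call $h$ admissible when $H$ is. We use Frostman's lemma in the following form \cite[Chapter II]{C}. If $E$ is Borel and $\Lambda_h(E)>0$, there is a non-zero measure $\sigma$ of mass at most $1$, with compact support in $E$, such that $\sigma\{\xi:|\xi-\zeta|\le t\}\le h(t)$ for all $\zeta\in\TT$ and $t\le1$. For such a measure, the decreasing rearrangement of $\xi\mapsto k_\beta(|\xi-\zeta|)$ is at most $k_\beta\circ h^{-1}$. Therefore
\begin{equation}\label{frost}
I_\beta(\sigma|_{E'})\le m\int_0^mk_\beta(h^{-1}(y))\,dy,\qquad m=\sigma(E'),
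\end{equation}
for every Borel set $E'$.

From now on, $\beta$ and $\gamma$ satisfy one of the two conditions
\begin{equation}\label{range}
0<\alpha\le\beta<1,\ \ \gamma=\beta/\alpha,\qquad\text{or}\qquad\alpha=\beta=0,\ \ \gamma=1 .
\end{equation}
In both cases $k_\beta=k_\alpha^\gamma$. Here are the two results of this section.

\begin{thm}\label{capthm}
Let $C_\varphi$ be compact on $\cD_\alpha$. If
$$
\sum_{n\ge1}\frac1{n^{2-\beta}s_n^{2\gamma}}=\infty,
$$
then $\caap_\beta(E_\varphi)=0$.
\end{thm}

The case $\beta=\alpha$ is \eqref{test}. It applies as soon as $s_n^2\lesssim n^{\alpha-1}\log(n+1)$, whereas the hypothesis of \cite[Theorem 4.1]{BEKM} implies $s_n^2=o(n^{\alpha-1})$.

\begin{thm}\label{hausthm}
Let $C_\varphi$ be compact on $\cD_\alpha$ and let $h$ be any gauge. If $\Lambda_h(E_\varphi)>0$, then
$$
s_n^2\gtrsim n^{\alpha-1}\Big(\int_n^\infty\frac{H(x)}{x^2}\,dx\Big)^{-1}.
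$$
In particular, $s_n^2\gtrsim n^\alpha/H(n)$ if $h$ is admissible with $q_2<1$.
\end{thm}

Composing $\varphi$ on the left with an automorphism of $\DD$ preserves $E_\varphi$ and changes the singular values by bounded factors. So we assume in this section that $\varphi(0)=0$. The proofs use two lemmas. The first is a length--area inequality of the kind introduced by Beurling \cite{B}.

For $\zeta\in\TT$ and $|\tau|\le1$, let $\Gamma_{\zeta,\tau}(r)=r\zeta e^{i\tau(1-r)}$, $0\le r<1$. Then $d(\Gamma_{\zeta,\tau}(r),r\zeta)\le1$, so the Schwarz--Pick lemma gives
\begin{equation}\label{pick}
d\big(\varphi(\Gamma_{\zeta,\tau}(r)),\varphi(r\zeta)\big)\le1 .
\end{equation}
In particular, if $\zeta\in E_\varphi$, the curve $\varphi\circ\Gamma_{\zeta,\tau}$ starts at $0$ and tends to $\TT$. For a positive measure $\sigma$ on $\TT$, define
$$
J_z=\{\zeta\in\TT:|\arg(z\bar\zeta)|\le1-|z|\},\qquad d\nu_\sigma(z)=\frac{\sigma(J_z)^2}{(1-|z|)^{2+\beta}}\,dA(z).
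$$
By Fubini's theorem,
\begin{equation}\label{energy}
\nu_\sigma(\DD)\lesssim\iint\int_{|\zeta-\xi|/2}^1\frac{dt}{t^{1+\beta}}\,d\sigma(\zeta)d\sigma(\xi)\lesssim I_\beta(\sigma).
\end{equation}

\begin{lem}\label{length}
Let $Z\subset\DD\setminus B(0,1)$ be a Borel set. Suppose that, for $\sigma$-almost every $\zeta$ and every $|\tau|\le1$, the part of $\varphi\circ\Gamma_{\zeta,\tau}$ in $Z$ has hyperbolic length at least $1$. Then
$$
\sigma(\TT)^2\lesssim\nu_\sigma(\varphi^{-1}(Z))\int_Z\frac{N_{\varphi,\beta}(w)}{(1-|w|)^2}\,dA(w).
$$
\end{lem}

\begin{proof}
By Schwarz's lemma, $\varphi^{-1}(Z)$ does not meet $B(0,1)$. Outside this disc, the substitution $z=\Gamma_{\zeta,\tau}(r)$ gives $dr\,d\tau\asymp dA(z)/(1-|z|)$. Also $|\Gamma_{\zeta,\tau}'|\le\sqrt2$, and $\zeta\in J_z$. Integrating the hypothesis in $\tau$ and then against $\sigma$, we get
$$
\sigma(\TT)\lesssim\int_{\varphi^{-1}(Z)}\frac{|\varphi'(z)|}{1-|\varphi(z)|}\,\frac{\sigma(J_z)}{1-|z|}\,dA(z).
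$$
Now apply the Cauchy--Schwarz inequality and \eqref{cv}.
\end{proof}

\begin{lem}\label{good}
There are sets $F_n\subset\cZ$, with $0\in F_n$ and $\#F_n\lesssim n$, such that for large $n$ and every $a\in\cZ\setminus F_n$ we have $1-|a|<1/n$ and
$$
\int_{B(a,3)}\frac{N_{\varphi,\alpha}(w)}{(1-|w|)^2}\,dA(w)\lesssim n^{-\alpha}s_n^2,\qquad
\int_{B(a,1)}\frac{N_{\varphi,\beta}(w)}{(1-|w|)^2}\,dA(w)\lesssim n^{-\beta}s_n^{2\gamma}.
$$
\end{lem}

\begin{proof}
Let $F_n$ be the set of $a\in\cZ$ with $1-|a|\ge1/n$ or $x(a)>Cs_n^2$. Lemma \ref{lower} bounds its cardinality, and the first estimate follows from the definition of $x(a)$. This also proves the second estimate when $\beta=\alpha$.

Let $0<\alpha<\beta$. Since $\varphi(0)=0$, the value of $N_{\varphi,\alpha}$ at the centre of a Euclidean disc contained in $\{1/2<|w|<1\}$ is at most a constant times its mean over that disc \cite[Section 2]{KL}. For $w\in B(a,1)$, the disc of centre $w$ and radius $(1-|w|)/2$ lies in $B(a,3)$. Hence $N_{\varphi,\alpha}\lesssim n^{-\alpha}s_n^2$ on $B(a,1)$. It remains to note that $N_{\varphi,\beta}\le N_{\varphi,\alpha}^\gamma$, because $\gamma\ge1$.
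\end{proof}

For a finite set $G\subset\cZ$ containing $0$, put
$$
Z(G)=\{w\in\DD:1\le d(w,G)\le2\},\qquad\partial G=\{a\in\cZ\setminus G:d(a,G)<3\}.
$$
With $D=D(3)$, we have
\begin{equation}\label{shell}
\#\partial G\le D\,\#G,\qquad Z(G)\subset\bigcup_{a\in\partial G}B(a,1).
\end{equation}
The function $d(\cdot,G)$ is $1$-Lipschitz. So every curve from $0$ to $\TT$ has hyperbolic length at least $1$ in $Z(G)$.

\subsection{Proof of Theorem \ref{capthm}}
We add up the resistances of disjoint shells, as in the recurrence criterion of Nash-Williams \cite{NW}. The shells are chosen so as to avoid the points where $x(a)$ is large.

Fix an integer $M\ge2(D+1)$, and define
$$G_0=F_1,\qquad G_k=F_{M^k}\cup G_{k-1}\cup\partial G_{k-1}.$$
By induction, $\#G_k\lesssim M^k$. Put $Z_k=Z(G_k)$. By \eqref{shell}, $d(w,G_l)<1$ whenever $w\in Z_k$ and $l>k$. So the sets $Z_k$ are pairwise disjoint. Since $\partial G_k$ does not meet $F_{M^k}$, Lemma \ref{good} gives, for large $k$,
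$$
\int_{Z_k}\frac{N_{\varphi,\beta}(w)}{(1-|w|)^2}\,dA(w)\lesssim M^{k(1-\beta)}s_{M^k}^{2\gamma}.
$$
Suppose that $E_\varphi$ carries a probability measure $\sigma$ with $I_\beta(\sigma)<\infty$. Lemma \ref{length} and the monotonicity of $(s_n)$ yield
$$
\sum_{M^{k-1}<n\le M^k}\frac1{n^{2-\beta}s_n^{2\gamma}}\lesssim\frac1{M^{k(1-\beta)}s_{M^k}^{2\gamma}}\lesssim\nu_\sigma(\varphi^{-1}(Z_k)).
$$
By \eqref{energy}, the right-hand side is summable in $k$. This contradicts the hypothesis. \hfill$\Box$

\subsection{Proof of Theorem \ref{hausthm}}
Take $\beta=\alpha$, and let $\sigma$ be a Frostman measure on $E_\varphi$. Put $U(m)=\int_0^mk_\alpha(h^{-1}(y))\,dy$, so that $U(1/n)=\int_n^\infty H(x)x^{-2}dx$. We may assume that $U$ is finite and that $n$ is large.

For $a\in\partial F_n$, let $E_a$ be the Borel set of $\zeta\in E_\varphi$ such that $\varphi(r\zeta)\in B(a,1)$ for some $r$. By \eqref{shell}, these $O(n)$ sets cover $E_\varphi$. So one of them has mass $m=\sigma(E_a)\ge c/n$, where $0<c\le1$ does not depend on $n$.

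If $\zeta\in E_a$, then by \eqref{pick} each curve $\varphi\circ\Gamma_{\zeta,\tau}$ meets $B(a,2)$, and later leaves $B(a,3)$. We may therefore apply Lemma \ref{length} to $\sigma|_{E_a}$ and $Z=B(a,3)$. Together with Lemma \ref{good}, \eqref{energy} and \eqref{frost}, it gives
$$
m^2\lesssim n^{-\alpha}s_n^2\,m\,U(m).
$$
The function $U(m)/m$ is decreasing, so $U(m)/m\le(n/c)\,U(1/n)$. This proves the first assertion. If \eqref{adm} holds with $q_2<1$, then $U(1/n)\lesssim H(n)/n$, which gives the second. \hfill$\Box$

\section{Symbols with a large contact set}

The following theorem shows that the bound $s_n^2\gtrsim n^\alpha/H(n)$ of Theorem \ref{hausthm} is attained.

\begin{thm}\label{example}
For every admissible gauge $h$ there is a symbol $\varphi\in A(\DD)$ such that $C_\varphi$ is compact on $\cD_\alpha$,
$$
0<\Lambda_h(E_\varphi)<\infty\qquad\text{and}\qquad s_n^2\lesssim n^\alpha/H(n).
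$$
\end{thm}

It implies a converse to Theorem \ref{capthm}, in which no regularity is assumed.

\begin{cor}\label{converse}
Let $\beta,\gamma$ be as in \eqref{range}. Let $(\varepsilon_n)$ be a positive non-increasing sequence with $\sum_n n^{\beta-2}\varepsilon_n^{-2\gamma}<\infty$. There is a symbol $\varphi\in A(\DD)$ such that $C_\varphi$ is compact on $\cD_\alpha$, $s_n\lesssim\varepsilon_n$ and $\caap_\beta(E_\varphi)>0$.
\end{cor}

\begin{proof}
The numbers $u_k=2^{k(\beta-1)}\varepsilon_{2^k}^{-2\gamma}$, $k\ge0$, are summable. Fix $0<\eta<1-\beta$ and put $v_k=\sum_ju_j2^{-\eta|j-k|}$. Then $v_k\ge u_k$, $\sum_k v_k<\infty$ and $2^{-\eta}\le v_{k+1}/v_k\le2^\eta$.

Set $H(2^k)=c(2^kv_k)^{1/\gamma}$, with $c$ chosen so that $H(1)=k_\alpha(1)$, and interpolate $\log H$ linearly in $\log x$. Then $H$ is admissible, with $q_1=(1-\eta)/\gamma>\alpha$. It corresponds to the gauge $h=1/(H^{-1}\circ k_\alpha)$. Let $\varphi$ be given by Theorem \ref{example}. For $2^{k-1}<n\le2^k$,
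$$
s_n^2\lesssim2^{k\alpha}/H(2^k)\lesssim\varepsilon_{2^k}^2\le\varepsilon_n^2 .
$$
By \eqref{frost}, a Frostman measure on $E_\varphi$ has $\beta$-energy at most $\int_1^\infty H(x)^\gamma x^{-2}dx\asymp\sum_k v_k$, which is finite.
\end{proof}

The examples in \cite{EKSY,BEKM} are outer functions whose modulus depends on the distance to a given set. We must also make $\arg\varphi$ equidistributed at every scale. This is the role of the points $\theta_{n,j}$.

\subsection{The common scheme}
We shall choose $M$, lengths $\ell_n$, radii $R_n\ge4\ell_n$ tending to $0$, and real points $x_{n,j}$, in such a way that:
\begin{itemize}
\item $h(\ell_n)\asymp t_n$;
\item for each $n$, the intervals $J_{n,j}=[x_{n,j}-2\ell_n,x_{n,j}+2\ell_n]$ are at mutual distance at least $\ell_n$, and each contains the intervals of its children.
\end{itemize}
Let $K=\bigcap_n\bigcup_jJ_{n,j}$. Covering $K$ by the $J_{n,j}$ shows that $\Lambda_h(K)<\infty$. Consider the measure on $K$ which gives mass $t_n$ to each $J_{n,j}$. An interval of length $t\in[\ell_{n+1},\ell_n)$ has mass at most $t_n\lesssim h(t)$. Hence $\Lambda_h(K)>0$.

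Writing $\Delta(x,R)$ for Euclidean discs, put
$$
V_{0,0}=\HH\setminus\bigcup_k\Delta(x_{1,k},R_1),\qquad
V_{n,j}=\big(\HH\cap\Delta(x_{n,j},R_n)\big)\setminus\bigcup_k\Delta(x_{n+1,k},R_{n+1})\quad(n\ge1).
$$
These sets cover $\HH$. It is enough to construct $\Phi$, holomorphic on $\HH$ and continuous on $\overline\HH\cup\{\infty\}$, which satisfies (a) and (b) of Lemma \ref{upper}. Indeed, on $V_{n,j}$ we have $\dist(z,K)\ge R_{n+1}/2$, and also $\dist(z,K)\le2R_n$ if $n\ge1$. So (a) implies that $\Im\Phi$ vanishes exactly on $K$. The symbol of Lemma \ref{upper} then lies in $A(\DD)$ and has $E_\varphi=\kappa^{-1}(K)$. Finally, $\kappa^{-1}$ is bi-Lipschitz on $K$.

\subsection{Proof of Theorem \ref{example} for $\alpha>0$}
Here the points $x_{n,j}$ are chosen as the construction proceeds. Fix a smooth even function $\chi:\RR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let
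$$
\psi(z)=\frac1\pi\int_\RR\frac{\chi(s)}{z-s}\,ds,\qquad z\in\HH .
$$
This function is smooth on $\overline\HH$, and $\Im\psi=-P\chi$, where $P$ is the Poisson integral. For some $C_0\ge1$ we have $|\psi(z)|\le C_0(1+|z|)^{-1}$ and $|\psi'(z)|\le C_0(1+|z|)^{-2}$. Moreover,
$$
-\Re\psi(-\tfrac12)=\Re\psi(\tfrac12)=\frac1\pi\log\frac53+\frac1\pi\int_1^2\frac{1-\chi(s)}{s^2-1/4}\,ds\ge0.16 .
$$
Put $\delta=1/(1000C_0)$, $\ell_n=h^{-1}(t_n)=H(M^n)^{-1/\alpha}$ and $R_n=4\ell_n$. Since $q_1>\alpha$, by \eqref{adm} we can fix $M\ge10$ so large that
\begin{equation}\label{slack}
MQ\le\ell_n/\ell_{n+1}\lesssim1,\qquad\text{where }Q=40C_0(1+\log M)/\delta .
\end{equation}
Starting from $x_{0,0}=0$ and $\Phi_{-1}=i$, define
$$
\Phi_n(z)=\Phi_{n-1}(z)+(t_n-t_{n+1})\sum_j\psi\Big(\frac{z-x_{n,j}}{\ell_n}\Big).
$$
We choose the points inductively so that
\begin{equation}\label{ind}
\Re\Phi_{n-1}(x_{n,j})=\theta_{n,j},\qquad\sum_{k\ne j}\frac{\ell_n}{|x_{n,j}-x_{n,k}|}\le\delta,\qquad\sup_{\overline\HH}|\Phi_{n-1}'|\le\frac{\delta t_n}{\ell_n}.
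\end{equation}
This holds for $n=0$. Assume it for some $n$. If $z\in\overline\HH$ and $x_{n,j}$ is a point of generation $n$ nearest to $z$, then $|z-x_{n,k}|\ge|x_{n,j}-x_{n,k}|/2$. Hence
\begin{equation}\label{far}
\sum_{k\ne j}\frac{\ell_n}{|z-x_{n,k}|}\le2\delta .
\end{equation}
It follows that
\begin{equation}\label{step}
|\Phi_n-\Phi_{n-1}|\le2C_0t_n,\qquad|\Phi_n'|\le2C_0t_n/\ell_n\qquad\text{on }\overline\HH .
\end{equation}
With \eqref{slack}, this gives the third condition of \eqref{ind} for $n+1$. By \eqref{ind} and \eqref{far},
$$
\pm\big(\Re\Phi_n(x_{n,j}\pm\ell_n/2)-\theta_{n,j}\big)\ge0.16(t_n-t_{n+1})-\tfrac12\delta t_n-2C_0\delta t_n\ge t_n/10 .
$$
By the intermediate value theorem, for each child $(n+1,k)$ of $(n,j)$ we can choose $x_{n+1,k}$ with
$$
|x_{n+1,k}-x_{n,j}|\le\ell_n/2,\qquad\Re\Phi_n(x_{n+1,k})=\theta_{n+1,k}.
$$
By \eqref{step}, two children of the same parent satisfy $|x_{n+1,k}-x_{n+1,k'}|\ge|k-k'|\ell_n/(10C_0M)$. For children of different parents, the distance is at least half the distance between the parents. Therefore
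$$
\sum_{k'\ne k}\frac{\ell_{n+1}}{|x_{n+1,k}-x_{n+1,k'}|}\le\frac{20C_0(1+\log M)}{Q}+\frac{2\delta}Q\le\delta ,
$$
and the induction is complete.

The $J_{n,j}$ are separated as required, and the intervals of the children of $(n,j)$ lie in $[x_{n,j}-\ell_n,x_{n,j}+\ell_n]$. By \eqref{step}, $\Phi_n$ converges uniformly to a function $\Phi$, continuous on $\overline\HH\cup\{\infty\}$. Put $\chi_n(x)=\sum_j\chi((x-x_{n,j})/\ell_n)$. Then $0\le\chi_n\le1$ and
\begin{equation}\label{im}
\Im\Phi=\sum_{m\ge0}(t_m-t_{m+1})(1-P\chi_m).
\end{equation}

We check (a). Since $\chi_m(x_{n,j})=1$ for $m<n$, we have $\Phi_{n-1}(x_{n,j})=\theta_{n,j}+it_n$. So \eqref{ind} and \eqref{step} give $|\Phi-\theta_{n,j}|\lesssim t_n$ on $V_{n,j}$. If $z\in V_{n,j}$, then $|z-x_{n+1,k}|\ge4\ell_{n+1}$ for all $k$. By \eqref{far},
$$
P\chi_{n+1}(z)\le\frac1\pi\sum_k\frac{4\ell_{n+1}}{|z-x_{n+1,k}|-2\ell_{n+1}}\le\frac8\pi\Big(\frac14+2\delta\Big)<\frac23 .
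$$
All the terms of \eqref{im} are non-negative, so $\Im\Phi(z)\ge(t_{n+1}-t_{n+2})/3\gtrsim t_n$.

We check (b). If $z\in V_{n,j}$ and $m>n$, then $|z-x_{m,k}|\ge2\ell_{n+1}$ for all $k$. By \eqref{far},
$$
|\Phi_m'(z)-\Phi_{m-1}'(z)|\le C_0t_m\sum_k\frac{\ell_m}{(\ell_m+|z-x_{m,k}|)^2}\le\frac{C_0t_m}{\ell_{n+1}} .
$$
With \eqref{step} and \eqref{slack}, this gives $|\Phi'|\lesssim t_n/\ell_n$ on $V_{n,j}$. For $n\ge1$, the integral in (b) is therefore $\lesssim t_n^2\ell_n^\alpha=t_n^2/H(M^n)$. For $n=0$ it is finite, because $|\Phi'(z)|\lesssim|z|^{-2}\sum_m\ell_m$ when $|z|\ge4$. \hfill$\Box$

\subsection{Proof of Theorem \ref{example} for $\alpha=0$}
Take $M=2$, $L_n=H(2^n)+20(n+1)$ and $\rho_n=e^{-L_n}$. Put $\ell_0=1$ and, for $n\ge1$,
$$
R_n=\rho_n\ell_{n-1},\qquad r_n=\rho_n^2\ell_{n-1},\qquad r_n'=\rho_n^3\ell_{n-1},\qquad\ell_n=\rho_n^4\ell_{n-1}.
$$
By \eqref{adm}, $L_n\asymp H(2^n)$ and $H(1/h(\ell_n))=k_0(\ell_n)\asymp H(2^n)$. Using \eqref{adm} again, we get $h(\ell_n)\asymp2^{-n}$.

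Let $x_{0,0}=0$, and let the children of $x_{n,j}$ be $x_{n,j}\pm\ell_n/2$. The points of generation $n\ge1$ are at mutual distance at least $\ell_{n-1}$. The descendants of $x_{n,j}$ stay within $\ell_n$ of it. For $n\ge1$ define
$$
\psi_n(z)=\frac1{L_n}\log\frac{z+ir_n}{z+ir_n'}=\frac1{L_n}\int_{r_n'}^{r_n}\frac{i\,ds}{z+is}.
$$
Then $\psi_n(0)=1$ and, on $\overline\HH$,
\begin{equation}\label{psi}
|\psi_n(z)|\le\min(1,r_n/|z|),\qquad|\psi_n'(z)|\le\min(1/r_n',r_n/|z|^2).
\end{equation}
Also, $\psi_n$ is univalent, with $0\le\Re\psi_n\le1$ and $|\Im\psi_n|\le\pi/L_n$. Hence $\int_\HH|\psi_n'|^2dA\lesssim1/L_n$.

Put $w_{n,j}=\theta_{n,j}+i2^{-n}$ and $\Phi_0=w_{0,0}=i$. For $n\ge1$ let
$$
c_{n,j}=w_{n,j}-\Phi_{n-1}(x_{n,j}),\qquad\Phi_n(z)=\Phi_{n-1}(z)+\sum_jc_{n,j}\psi_n(z-x_{n,j}).
$$
We claim that
\begin{equation}\label{ind0}
|c_{n,j}|\le2^{1-n},\qquad|\Phi_n(z)-w_{n,j}|\le6\rho_n\quad\text{for }z\in\overline\HH,\ |z-x_{n,j}|\le\ell_n .
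\end{equation}
The second inequality is trivial for $n=0$. Assume \eqref{ind0} up to $n-1$, and let $w'$ be the point $w_{n-1,j'}$ attached to the parent of $(n,j)$. Then $|c_{n,j}-(w_{n,j}-w')|\le6\rho_{n-1}$ and $|w_{n,j}-w'|\le1.1\cdot2^{-n}$, which gives the first inequality. Thus $\sum_j|c_{m,j}|\le2$ for $m\le n$. By \eqref{psi}, $|\Phi_n'|\le4/r_n'$ and $|\Phi_n(x_{n,j})-w_{n,j}|\le2r_n/\ell_{n-1}$. The second inequality follows.

By \eqref{psi}, $|\Phi_n-\Phi_{n-1}|\le2^{1-n}+2\rho_n$. So $\Phi_n$ converges uniformly to a function $\Phi$, continuous on $\overline\HH\cup\{\infty\}$. For $n\ge1$, write
$$
\Phi=\Phi_{n-1}+c_{n,j}\psi_n(\cdot-x_{n,j})+W\qquad\text{on }V_{n,j}.
$$
Each term $c_{m,k}\psi_m(\cdot-x_{m,k})$ of $W$ has $m\ge n$ and $\dist(x_{m,k},V_{n,j})\ge R_m$. By \eqref{psi},
$$
|W|\le2\sum_{m\ge n}\rho_m\le4\rho_n\quad\text{on }V_{n,j},\qquad\|W'\|_{L^2(V_{n,j})}\lesssim\rho_n .
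$$
Using \eqref{ind0} for the parent of $(n,j)$, we obtain on $V_{n,j}$
$$
\big|\Phi(z)-w'-(w_{n,j}-w')\Re\psi_n(z-x_{n,j})\big|\le12\rho_{n-1}+2^{1-n}\pi/L_n+4\rho_n\le2^{-n-1}.
$$
So $\Phi(z)$ is within $2^{-n-1}$ of the segment $[w',w_{n,j}]$, which proves (a). Next, $\Phi_0'=0$, and for $n\ge2$ we have $\|\Phi_{n-1}'\|_{L^2(V_{n,j})}\lesssim R_n/r_{n-1}'\le\rho_n$. Therefore
$$
\int_{V_{n,j}}|\Phi'|^2dA\lesssim\rho_n^2+4^{-n}/L_n\lesssim4^{-n}/H(2^n),
$$
which is (b). On $V_{0,0}$ we have $\Phi=i+W$ with $|W|\le4\rho_1$ and $W'\in L^2(V_{0,0})$, so (a) and (b) hold there too. \hfill$\Box$

\section{Contact sets in the Schatten classes}

\subsection{The range $p\le2/(1-\alpha)$}
In this range capacity describes the compact contact sets completely.

\begin{thm}\label{sub}
Let $0<p\le2/(1-\alpha)$. A compact set $K\subset\TT$ is the contact set of a symbol with $C_\varphi\in\cS_p(\cD_\alpha)$ if and only if $\caap_\alpha(K)=0$.
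\end{thm}

The necessity is due to \cite{GG,BEKM}. For $\alpha=0$, the sufficiency was proved in \cite{EKSY} for $p=2$, and by Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} for all $p$. We adapt their method to $\alpha>0$.

\begin{proof}
If $C_\varphi\in\cS_p(\cD_\alpha)$, then $s_n^2\lesssim n^{-2/p}\le n^{\alpha-1}$, and \eqref{test} applies.

Conversely, let $\alpha>0$ and $\caap_\alpha(K)=0$. Choose closed neighbourhoods $K_j$ of $K$ in $\TT$, shrinking to $K$, with $\caap_\alpha(K_j)\le4^{-j}$. Let $\sigma_j$ be the equilibrium measure of $K_j$, normalized so that its mass and its energy equal $\caap_\alpha(K_j)$. Its potential is at least $1$ almost everywhere on $K_j$ \cite{C}. The functions
$$g_j(z)=\int(1-\bar\zeta z)^{-\alpha}d\sigma_j(\zeta)$$
satisfy $|\arg g_j|\le\alpha\pi/2$ and $\|g_j\|_\alpha\lesssim2^{-j}$. Moreover, $\Re g_j\ge\cos(\alpha\pi/2)$ almost everywhere on $K_j$. Choose $r_j<1$ so that $\Re g_j(r_j\zeta)\ge\frac12\cos(\alpha\pi/2)$ on $K$.

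Then $f(z)=1+\sum_jg_j(r_jz)$ belongs to $\cD_\alpha$ and is continuous on $\overline\DD\setminus K$, and $\Re f$ tends to $\infty$ at every point of $K$. So $\varphi=e^{-1/f}\in A(\DD)$ and $E_\varphi=K$. On the set $\{2^n\le|f|<2^{n+1}\}$ we have $1-|\varphi|\asymp|1-\varphi|\asymp2^{-n}$, and the integral of $|\varphi'|^2dA_\alpha$ over this set is $\lesssim2^{-4n}$.

Let $R_{n,j}$ be the $2^n$ equal sectors of the annulus $\{2^{-n-1}<1-|w|\le2^{-n}\}$. Luecking's criterion \cite{L}, in the form given in \cite[Theorem 3.1]{LLQR}, says that for every $p>0$
$$
C_\varphi\in\cS_p(\cD_\alpha)\iff\sum_{n,j}\Big(2^{(2+\alpha)n}\int_{R_{n,j}}N_{\varphi,\alpha}\,dA\Big)^{p/2}<\infty .
$$
For each $n$, a bounded number of these integrals are non-zero, and they are $\lesssim2^{-4n}$. So the sum converges.
\end{proof}

\subsection{The range $p>2/(1-\alpha)$}
Apply Corollary \ref{converse} with $\beta=\alpha$ and $\varepsilon_n=n^{(\alpha-1)/2}\log n$ for large $n$. It gives a single symbol with $\caap_\alpha(E_\varphi)>0$ and $C_\varphi\in\cS_p(\cD_\alpha)$ for all $p>2/(1-\alpha)$. Thus the exponent in \cite[Theorem 4.1]{BEKM} cannot be increased. Beyond it we have the following test.

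\begin{thm}\label{super}
Let $p>2/(1-\alpha)$, and let $h$ be an admissible gauge with $q_2<1$. The two conditions below are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda_h(E_\varphi)=0$ for every symbol with $C_\varphi\in\cS_p(\cD_\alpha)$.
\item[(ii)] $\displaystyle\sum_{n\ge1}\big(n^\alpha/H(n)\big)^{p/2}=\infty$.
\end{enumerate}
In particular, let $h(t)=k_\alpha(t)^{-p/(2+p\alpha)}(\log k_\alpha(t))^\eta$ for small $t$. Then {\rm(i)} holds if and only if $\eta\le2/(2+p\alpha)$.
\end{thm}

\begin{proof}
Theorem \ref{hausthm} shows that (ii) implies (i), and Theorem \ref{example} gives the converse. For the particular gauge, $H(x)\asymp(x\log^\eta x)^{\alpha+2/p}$ for large $x$. This is admissible with $q_2<1$, because $\alpha<\alpha+2/p<1$. The general term in (ii) is then comparable to $n^{-1}(\log n)^{-\eta(2+p\alpha)/2}$.
\end{proof}

\begin{cor}\label{dim}
Let $p>2/(1-\alpha)$ and $C_\varphi\in\cS_p(\cD_\alpha)$.
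\begin{enumerate}
\item If $\alpha>0$, then $E_\varphi$ has zero Hausdorff measure in dimension $p\alpha/(2+p\alpha)$. For some such symbol, $E_\varphi$ has exactly this dimension.
\item If $\alpha=0$, then $E_\varphi$ has zero measure for the gauge $(\log1/t)^{-p/2}$. The exponent $p/2$ cannot be decreased.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\eta=0$ in Theorem \ref{super}. For the optimality, apply Theorem \ref{example} to the gauge with $\eta=2$.
\end{proof}

In this range, part (1) removes the univalence assumption from \cite[Corollary 4.4]{BEKM}. It also replaces zero capacity by the stronger conclusion of zero Hausdorff measure.

One might expect Theorem \ref{sub} to extend to $p>2/(1-\alpha)$ with a different capacity. This is impossible. In this range some contact sets have positive $\alpha$-capacity, and the last proposition shows that the subsets of contact sets are then not stable under countable unions of rotations.

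\begin{prop}
Let $E\subset\TT$ be a Borel set with $\caap_\alpha(E)>0$. If $C_\varphi\in\cS_p(\cD_\alpha)$ for some $p<\infty$, then $E_\varphi$ does not contain all the rotations of $E$ by roots of unity.
\end{prop}

\begin{proof}
Suppose that it does, and let $\sigma$ be a probability measure of finite $\alpha$-energy on $E$. Functions $f\in\cD_\alpha$ have radial limits outside a set of $\alpha$-capacity zero, and $\caap_\alpha\{|f|\ge t\}\lesssim\|f\|_\alpha^2/t^2$ \cite{B,C}. Since $\sigma(E')^2\le I_\alpha(\sigma)\caap_\alpha(E')$ for Borel sets $E'$, convergence in $\cD_\alpha$ implies convergence in $\sigma$-measure.

Now $\varphi\in\cD_\alpha$ is bounded, and rotations act continuously on $\cD_\alpha$. So the function $\theta\mapsto\int|\varphi(e^{i\theta}\zeta)|\,d\sigma(\zeta)$ is continuous. It equals $1$ on a dense set, hence everywhere. Integrating in $\theta$, we find that $|\varphi|=1$ almost everywhere on $\TT$. We may assume that $p>2/(1-\alpha)$, and this contradicts Corollary \ref{dim}.
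\end{proof}

\end{document}
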